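# The Minimal Localization Length of Models with Matrix-Valued Factorizing S-Matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how large a double cone must be in order to contain observables of the model built from a factorizing S-matrix. To every regular S-matrix $S$, with an arbitrary finite particle spectrum, we assign a finite growth rate $\beta(S)\ge0$ of $S$-symmetric wave functions. The modular nuclearity condition holds at distances $s>\beta(S)$, and the split and Reeh–Schlieder properties hold for $s>\beta(S)/2$. No intertwiner conjecture is needed. If $S(0)=-1$, or if $S$ has a nonconstant scalar factor, the second threshold is exact: the algebra of every double cone of diameter $s<\beta(S)/2$ is trivial. As an application, every nonconstant regular CDD factor produces a strictly positive minimal length in the $O(N)$ $\sigma$-models.

## 1 Introduction

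The operator-algebraic solution of the inverse scattering problem in two dimensions has two steps. The first goes back to Schroer [Sc] and produces fields localized in wedges. Lechner and Schützenhofer [LS] carried it out for general particle spectra. The second is to show that intersections of wedge algebras are large. Buchholz and Lechner [BL] reduced this to the modular nuclearity condition of [BDL].

For regular scalar S-matrices with $S(0)=-1$, Lechner's work [Le] gives this condition above a minimal distance, after the correction described in [Al]. The main theorem of Alazzawi's thesis [Al] extends the result to regular matrix-valued $S$ whose value at zero is the negative flip, under a conjecture on analytic intertwiners. Alazzawi and Lechner [AL] constructed such intertwiners for diagonal S-matrices. In these works the minimal distance comes out of the estimates, and its true value is not determined.

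The thermodynamic Bethe ansatz suggests that a minimal length may be real. It finds Hagedorn singularities for CDD-deformed S-matrices [MS, SZ, CFLNZ] and for certain non-diagonal ones [AFR]. Cardy and Doyon [CD] interpret such behavior through particles of negative width.

We define an inverse Hagedorn temperature $\beta=\beta(S)<\infty$ directly in terms of $S$, and prove the following in Theorem 3.9.

- For every regular $S$, modular nuclearity holds for $s>\beta$. The vacuum is cyclic for all double cones of diameter $s>\beta/2$.
- For every regular $S$ with $S(0)=-1$, and for two further classes, double cones of diameter $s<\beta/2$ contain only multiples of the identity.

For these classes the optimal minimal length is therefore $\beta/2$. The S-matrix need not be diagonal, and no Bethe ansatz is used.

Several ideas come from earlier work. The factorization through Hardy spaces is that of [Le, Al]. The expansions of Section 3.1 are versions of those in [Le, Al, BC]. Proving triviality of a relative commutant by approximating the vacuum projection is the strategy of [LSc, CL]; see also [LTU]. The new ingredients are an absorption estimate derived from the Yang–Baxter equation and the Pauli principle, and a construction of states of negative length with almost maximal entropy.

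Section 2 fixes the framework and defines $\beta$. Section 3 proves the main theorem. Examples follow in Section 4, and open questions in Section 5. Two auxiliary results are proved in the Appendix.

## 2 Preliminaries

### 2.1 Framework

We use the setting of [LS, Al, AL]. Let $\mathcal K=\mathbb C^D$, with charge conjugation $\alpha\mapsto\bar\alpha$ and masses $m_\alpha$, the smallest of which is $1$.

An *S-matrix* is a bounded continuous $\mathcal B(\mathcal K\otimes\mathcal K)$-valued function on $0\le\operatorname{Im}\zeta\le\pi$, analytic in the interior. It satisfies the Yang–Baxter equation in braid form,
$$S(\theta)^*=S(\theta)^{-1}=S(-\theta),\qquad S^{\alpha\alpha'}_{\gamma\gamma'}(i\pi-\theta)=S^{\bar\gamma\alpha}_{\gamma'\bar\alpha'}(\theta),$$
and PCT, translation and gauge invariance. Throughout, $S$ is *regular*: it is bounded and analytic for $-\kappa\le\operatorname{Im}\zeta\le\pi+\kappa$, with some $0<\kappa\le1$. Constants $C$ depend only on $S$, unless a subscript indicates otherwise.

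The permutation group acts unitarily on $L^2(\mathbb R^n)\otimes\mathcal K^{\otimes n}$ by
$$(D_n(\tau_j)\Psi)(\theta)=S(\theta_{j+1}-\theta_j)_j\,\Psi(\dots,\theta_{j+1},\theta_j,\dots).$$
Let $P_n$ project onto the invariant subspace $\mathscr H_n$. The Fock space $\mathscr H=\bigoplus\mathscr H_n$ has vacuum $\Omega$, finite particle subspace $\mathcal D$ and PCT operator $J$. We put $z^\dagger(f)\Psi=\sqrt{n+1}\,P_{n+1}(f\otimes\Psi)$ and $z'^\dagger(f)=Jz^\dagger(Jf)J$. The Hamiltonian is $H=\sum m\cosh\theta_j$, and $\chi_E=1_{H\le E}$. Spatial translations act by $U(s)=\prod e^{-ism\sinh\theta_j}$.

Put $K_j=-i\partial/\partial\theta_j$, $K=\sum K_j$ and $|\mathbf K|=\sum|K_j|$. Subscripts, as in $K_{\le k}$ or $H_{>k}$, restrict such sums.

The following facts are taken from [LS, Al, AL]. The algebra $\mathcal M=\mathcal F(W_R)$ is generated by the exponentials of the fields
$$\phi'(g)=z'^\dagger(g^+)+z'(Jg^-),\qquad g=g^*,\quad\operatorname{supp}g\subset W_R.$$
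Here $g^-$ continues boundedly to $0\le\operatorname{Im}\theta\le\pi$, with $g^-(\theta+i\pi)=g^+(\theta)$, and $\mathcal D$ consists of entire vectors for the fields. The algebra $\mathcal M$ is a type III factor with cyclic and separating vector $\Omega$. Its modular objects are $J$ and $\Delta=e^{2\pi K}$, and $\mathcal M'=\mathcal F(W_L)$.

We write $\mathcal M_s=U(s)\mathcal MU(s)^*$ and $\mathcal F(a,b)=\mathcal M_a\cap\mathcal M_b'$. Every double cone algebra is a Poincaré transform of some $\mathcal F(0,s)$, and $s$ is called the diameter. Modular nuclearity at distance $s$ means nuclearity of
$$\Xi(s):\mathcal M\to\mathscr H,\qquad\Xi(s)A=\Delta^{1/4}U(s)A\Omega=e^{-sH}\Delta^{1/4}A\Omega.$$
Since $\|\Delta^{1/4}A\Omega\|\le\|A\|$, this formula also shows that $\bigcap_s\mathcal M_s=\mathbb C1$.

### 2.2 Complex Rapidities

For $\lambda\in\mathbb R^n$ let $\Psi_\lambda=e^{\lambda\cdot\mathbf K}\Psi=\Psi(\cdot-i\lambda)$. The function $\lambda\mapsto\log\|\Psi_\lambda\|$ is convex.

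A line of rapidity $\zeta$ that crosses $n$ lines from left to right contributes
$$T(\zeta)=T(\zeta|\theta)=S(\zeta-\theta_n)_n\cdots S(\zeta-\theta_1)_1:\ \mathcal K\otimes\mathcal K^{\otimes n}\to\mathcal K^{\otimes n}\otimes\mathcal K.$$
This is unitary for real $\zeta$. At $\operatorname{Im}\zeta=\pi$, crossing symmetry identifies its $D^2$ operator entries with those of the unitary for the reversed line. The three lines theorem gives
$$\|T(\zeta)\|\le D^{\operatorname{Im}\zeta/\pi}\quad(0\le\operatorname{Im}\zeta\le\pi),\qquad\|S(\zeta)\|\le e^{C|\operatorname{Im}\zeta|}\quad(|\operatorname{Im}\zeta|\le\kappa).\tag{2.1}$$
By the Yang–Baxter equation, $T(\zeta)$ preserves $S$-symmetry in $\theta$, and
$$S(\zeta_1-\zeta_2)\,T(\zeta_1)T(\zeta_2)=T(\zeta_2)T(\zeta_1)\,S(\zeta_1-\zeta_2).\tag{2.2}$$

For $u\in\mathscr H_k\otimes\mathscr H_n$ and $0\le j\le k+n$, decomposition into double cosets yields
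$$\tbinom{k+n}{j}P_{k+n}u=\sum_l\tbinom kl\tbinom n{j-k+l}(P_j\otimes P_{k+n-j})D_{k+n}(\pi_l)u.\tag{2.3}$$
Here $\pi_l$ moves the last $l$ lines of the first factor through the first $j-k+l$ lines of the second.

**Lemma 2.1.** *Let $\Psi\in\mathscr H_n$, let $\lambda$ be decreasing, and let $0<\mu\le\kappa/2$. Then*
$$\|e^{\mu|\mathbf K|}\Psi_\lambda\|\le e^{Cn^2}\sup\{\|\Psi_{\lambda'}\|:\lambda'\text{ decreasing},\ |\lambda'-\lambda|_\infty\le\mu\}.$$

*Proof.* For $\varepsilon\in\{\pm1\}^n$, choose a permutation $\pi$ that sorts $\lambda+\mu\varepsilon$. It inverts only pairs of entries differing by at most $2\mu$. Continue $\Psi=D_n(\pi)\Psi$, use (2.1) for each inversion, and sum over $\varepsilon$. ∎

### 2.3 The Hagedorn Exponent

Let $\Lambda_n=\{\frac\pi2\ge\lambda_1\ge\dots\ge\lambda_n\ge-\frac\pi2\}$. Its vertex $v_j$ has $j$ entries $\frac\pi2$ followed by $n-j$ entries $-\frac\pi2$. Define
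$$\mathcal E_n=\{\Psi\in\mathscr H_n:\Psi_\lambda\in L^2\text{ for all }\lambda\in\Lambda_n\}.$$
These spaces are stable under $J$, boosts and $e^{-yH}$, $y\ge0$. For $f\in\mathcal E_1$, (2.1) shows that $z^\dagger(f)$ and $z'^\dagger(f)$ increase $\max_j\|\Psi_{v_j}\|$ by at most a factor $C_f\sqrt{n+1}$.

With $h=\max_jv_j\cdot\mathbf K\ge0$, put
$$|||\Psi|||=\|(1+h/n)^{-n}e^h\Psi\|.$$
Then
$$\|\Psi_\lambda\|\le\gamma^{-n}|||\Psi|||\qquad\text{for }\lambda\in(1-\gamma)\Lambda_n,\quad0<\gamma\le1.\tag{2.4}$$

**Definition 2.2.** Let $\mathcal N_n(E,t)$ be the largest dimension of a subspace of $\mathcal E_n$ on which $|||\Psi|||\le e^t\|\chi_E\Psi\|$. We set
$$\beta=\beta(S)=\lim_{\epsilon\downarrow0}\ \limsup_{E\to\infty}\frac1E\log\Big(1+\max_{1\le n\le E}\mathcal N_n(E,\epsilon E^2)\Big).$$

Heuristically, the $K_j$ measure positions, so $\beta E$ is the entropy of states of energy $E$ and length $o(E)$.

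Lemma 2.1, (2.4) and Lemma A.2 give, for $1\le n\le E$ and $t\ge0$,
$$\mathcal N_n(E,t)\le\big(CE(t+E^2)/n^3\big)^n.\tag{2.5}$$
In particular $\mathcal N_n(E,E^2)\le(CE/n)^{3n}\le e^{C'E}$. Hence $\beta<\infty$.

## 3 The Local Algebras

### 3.1 Wedge-Local Polynomials

For $\psi\in\Delta^{1/4}\mathcal E_n$, let $\psi^{(k)}$ be its continuation by $+i\pi$ in the last $n-k$ variables. Define on $\mathcal D$
$$b(\psi)=\frac1{\sqrt{n!}}\sum_k\tbinom nk\int d^n\theta\;\psi^{(k),\alpha}(\theta)\,z^\dagger_{\alpha_1}(\theta_1)\cdots z^\dagger_{\alpha_k}(\theta_k)\,z_{\bar\alpha_{k+1}}(\theta_{k+1})\cdots z_{\bar\alpha_n}(\theta_n).$$
Then $b(\Delta^{1/4}\xi)^*\supset b(\Delta^{1/4}J\xi)$. For $\Phi\in\mathscr H_q$ we have
$$b(\psi)\Phi=\sum_j\Big[\tbinom nj\tbinom qj\tbinom{n+q-2j}{n-j}\Big]^{1/2}P_{n+q-2j}(\psi\frown_j\Phi).\tag{3.1}$$
Here $\frown_j$ contracts the last $j$ variables of $\psi^{(n-j)}$ with the first $j$ variables of $\Phi$, in reversed order and with conjugate indices.

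**Lemma 3.1.** *For $A\in\mathcal M$ and $\Phi,\Psi\in\mathcal D$, one has $\langle b(\psi)^*\Phi,A\Psi\rangle=\langle\Phi,A\,b(\psi)\Psi\rangle$.*

*Proof.* The commutator $[z'(Jg^-),z^\dagger_\alpha(\theta)]$ is multiplication by $Y_\alpha(\theta)=\sum_\gamma g^{-,\bar\gamma}(\theta)T(\theta)^\gamma_\alpha$. By crossing symmetry,
$$Y_\alpha(\theta+i\pi)=[z_{\bar\alpha}(\theta),z'^\dagger(g^+)].$$
The other mixed commutators vanish.

In $[b(\psi),\phi'(g)]$, the exchange relations and the $S$-symmetry of $\psi$ allow us to place $Y$ between the remaining creators and annihilators. The terms with $k$ remaining creators have coefficients $(n-k)\binom nk$ and $-(k+1)\binom n{k+1}$, which are opposite. Their integrands differ by $\theta_{k+1}\to\theta_{k+1}+i\pi$, so they cancel by Cauchy's theorem.

Thus $b(\psi)$ commutes with the fields on $\mathcal D$. Summing power series proves the claim for products of their exponentials, and the claim is stable under weak limits. ∎

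**Lemma 3.2.** *Let $A\in\mathcal M$ and $\Psi\in\Delta^{-1/4}\mathcal E_q$. For $\psi\in\mathscr H_1^{\otimes k}$ and $\chi\in\mathscr H_1^{\otimes l}$,*
$$|\langle\psi\otimes\chi,A\Psi\rangle|\le C_\Psi\,2^{k+l}\|A\|\,\|e^{-\pi K}\psi\|\,\|\chi\|.$$

*Proof.* Define maps from $\Delta^{1/4}\mathcal E_k$ to $\mathscr H_l$ by
$$A_{l,k}\psi=\frac{(A\,b(\psi)\Psi)_l}{\sqrt{k!\,l!}},\qquad F_{l,k}\psi=\tbinom{k+l}k^{1/2}\,\frac{\psi\frown_k(A\Psi)_{k+l}}{\sqrt{k!\,l!}}.$$
Moving the continuation in (3.1) from $\psi$ to $\Psi$ gives $\|b(\psi)\Psi\|\le C_\Psi(k+1)^q\|\psi\|$.

Lemma 3.1 and (3.1) give the first of the following identities. The second follows from it by the binomial theorem:
$$A_{l,k}=\sum_r\frac1{r!}P_l(1_r\otimes F_{l-r,k-r}),\qquad F_{l,k}=\sum_r\frac{(-1)^r}{r!}P_l(1_r\otimes A_{l-r,k-r}).$$
Consequently
$$\sqrt{k!\,l!}\,\|F_{l,k}\|\le C_\Psi(k+1)^q\|A\|\sum_r\tbinom kr^{1/2}\tbinom lr^{1/2}\le C'_\Psi2^{k+l}\|A\|.$$
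Now $\psi\frown_k$ is the partial scalar product with $Je^{-\pi K}\psi$. The involution $Je^{-\pi K}$ preserves $\Delta^{1/4}\mathcal E_k$, which is a core for $e^{-\pi K}$ in $\mathscr H_k$. As $P_k$ commutes with $K$, the claim follows. ∎

**Corollary 3.3.** *Let $G=e^{-\sum\theta_j^2}$. Then $\Upsilon_nA=G\,(\Delta^{1/4}A\Omega)_n$ lies in the completion $\overline{\mathcal E_n}$, and $|||\Upsilon_nA|||\le(Cn)^n\|A\|$.*

*Proof.* By Kaplansky's theorem we may assume that $\|A\|\le1$ and that $A$ is a polynomial in exponentials of fields. The operator $\Delta^{1/4}\phi'(g)\Delta^{-1/4}$ increases $\max_j\|\Psi_{v_j}\|$ by at most $C_g\sqrt{n+1}$. Hence the exponential series converge in these norms, and $\Phi=\Upsilon_nA\in\mathcal E_n$.

Apply Lemma 3.2 at each vertex $v_j$, testing with products of modulated Gaussians. This bounds the Fourier transform by $|\hat\Phi(\mathbf K)|\le C^ne^{-h}$.

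Let $\mu=\kappa/2$. By Lemma 2.1, the region $\mu|\mathbf K|>h+C'n^2$ contributes at most $\frac12|||\Phi|||$ to $|||\Phi|||$ if $C'$ is large. On its complement,
$$(1+h/n)^{-2n}\le C^n\prod_j(1+|K_j|/n^2)^{-2},$$
and the right side has integral $(2Cn^2)^n$. ∎

### 3.2 Modular Nuclearity and the Split Property

**Proposition 3.4.** *The map $\Xi(s)$ is nuclear for $s>\beta$. For $s>\beta/2$, the inclusion $\mathcal M_s\subset\mathcal M$ is split and $\Omega$ is cyclic for $\mathcal F(0,s)$.*

*Proof.* Let $\beta'>\beta$. Choose $\epsilon$ with $\mathcal N_n(E,\epsilon E^2)\le e^{\beta'E}$ for large $E$.

At most $\mathcal N_n(E,t)$ singular values of $\chi_E:\overline{\mathcal E_n}\to\mathscr H_n$ exceed $e^{-t}$. By (2.5), $\chi_E=F+R$ with
$$\operatorname{rank}F\le\mathcal N_n(E,\epsilon E^2),\qquad\|R\|_1\le e^{-\epsilon E^2}(2E)^{CE}.$$
Also $\|G^{-1}\chi_E\|\le e^{2E}$. Let $\Pi_{E,n}$ project onto $G^{-1}\operatorname{ran}F$, and put
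$$L_s=|\Omega\rangle\langle\Omega|+\sum_{E\in\mathbb N}\sum_{n=1}^Ee^{-sH}(\chi_E-\chi_{E-1})\Pi_{E,n}.$$
Then $\Xi(s)A=L_s\Delta^{1/4}A\Omega+\Xi'A$, where
$$\Xi'=\sum_{E,n}e^{-sH}(\chi_E-\chi_{E-1})(1-\Pi_{E,n})G^{-1}R\,\Upsilon_n$$
is nuclear by Corollary 3.3. The operator $L_s$ is of trace class for $s>\beta'$, which proves the first claim.

For $s>\beta'/2$, the operator $L_s$ is Hilbert–Schmidt. For $A\in\mathcal M$ and $B\in\mathcal M'$,
$$\langle\Omega,B\,U(s)A\Omega\rangle=\langle J\Delta^{-1/4}B\Omega,\ L_s\Delta^{1/4}A\Omega+\Xi'A\rangle.$$
The first term is the scalar product of a fixed vector with $(\Delta\otimes\Delta^{-1})^{1/4}(A\Omega\otimes B\Omega)$. It is therefore normal on $\mathcal M\bar\otimes\mathcal M'$. So is the second term, because $\Xi'$ is normal and nuclear.

As in [BDL], the product map now extends to a normal representation of the type III factor $\mathcal M_s\bar\otimes\mathcal M'$. This representation is spatial, which is the split property.

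For cyclicity we adapt the additivity argument of [Mü, Le]. Let $\beta/2<s_0<s_1<s$, and choose type I factors $\mathcal M_x\subset\mathcal I_x\subset\mathcal M_{x-s_0}$. Factorizing $\mathscr H$ along $\mathcal I_{s_1}$ gives, for $r\ge s_1$,
$$\mathcal F(0,r)=(\mathcal M\cap\mathcal I_{s_1}')\vee(\mathcal I_{s_1}\cap\mathcal M_r')\subset\mathcal F(0,s_1)\vee\mathcal F(s_1-s_0,r).$$
By iteration, the algebra generated by the translates of $\mathcal F(0,s_1)$ contains every $\mathcal F(a,b)$, hence every $\mathcal I_x\cap\mathcal I_r'$. Since $\bigcap_r\mathcal I_r=\mathbb C1$, it contains every $\mathcal I_x$ and is thus $\mathcal B(\mathscr H)$. The Reeh–Schlieder argument now shows that $\Omega$ is cyclic for $\mathcal F(0,s)$. ∎

### 3.3 Absorption

Let $\mathcal S_*$ be the class of regular S-matrices with at least one of the following properties.

1. $S(0)=-1$, the negative identity on $\mathcal K\otimes\mathcal K$.
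2. $S=fS_1$, where $S_1$ is an S-matrix and $f$ is a nonconstant scalar S-matrix.
3. $S$ is diagonal, $S^{\alpha\alpha'}_{\gamma\gamma'}=\omega_{\alpha\alpha'}\delta^\alpha_{\gamma'}\delta^{\alpha'}_\gamma$, and no $\omega_{\alpha\alpha'}$ is constant.

For such $S$, a line of non-real rapidity is strongly damped when it crosses a short state of many particles. Below, $\mathcal L$ denotes an auxiliary separable Hilbert space.

**Lemma 3.5.** *Let $S\in\mathcal S_*$ and $L\ge2$. There is $c_L\in(0,1]$ with the following property. Suppose that $1\le l\le c_Ln$, and that $\zeta_1,\dots,\zeta_l$ have a common imaginary part in $[1/L,\pi-1/L]$ and real parts in $[x-L,x+L]$. Let $\Phi\in\mathscr H_n\otimes\mathcal L$ satisfy $\Phi_\lambda\in L^2$ for all $\lambda\in\Lambda_n$ with $|\lambda|_\infty\le1/L$. Then, for $w\in\mathcal K^{\otimes l}$,*
$$\|\chi_{Ln}\,T(\zeta_1)\cdots T(\zeta_l)\,w\otimes\Phi\|\le(n/c_L)^l\exp(-c_Le^{-|x|}nl)\,\|w\|\sup_\lambda\|\Phi_\lambda\|.$$
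*The supremum runs over those $\lambda$ as above that have at most $l$ nonzero entries.*

*Proof.* If $H\le Ln$, at least $n/2$ rapidities lie in $[-R,R]$, where $R=\log4L$.

The Green function of the strip $0<\operatorname{Im}\zeta<\pi$ is $\log|(e^\zeta-e^{\bar\zeta_0})/(e^\zeta-e^{\zeta_0})|$. Away from the boundary it is bounded below by a multiple of $e^{-|\operatorname{Re}\zeta|}$. By the minimum principle, the same holds for every positive superharmonic function. Applied to $-\log|f|$ or $-\log|\omega_{\alpha\alpha'}|$, this settles cases 2 and 3, in view of (2.1).

Now let $S(0)=-1$, and let $\mu$ be small in terms of $L$.

*Step 1: two nearby lines compensate each other.* Suppose $|\zeta-z|\le10\mu$, $|\operatorname{Im}\zeta|,|\operatorname{Im}z|\le4\mu$ and $\operatorname{Im}(\zeta+z)\ge0$. We claim that
$$\|T(\zeta)T(z)\|\le C\exp(C\mu^{3/2}n).\tag{3.2}$$

First let $n\le\mu^{-1/2}$. By (2.1), $Y(\zeta,z)=T(\zeta)T(z)$ is bounded by $C$ for imaginary parts up to $2\sqrt\mu$. Since $S(\zeta-z)=-1+O(\mu)$, (2.2) gives $Y(\zeta,z)=Y(z,\zeta)+O(\mu)$. Cauchy's estimate for second derivatives then yields
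$$Y(\zeta,z)=\tfrac12\big(Y(\zeta,z)+Y(z,\zeta)\big)+O(\mu)=Y\big(\tfrac{\zeta+z}2,\tfrac{\zeta+z}2\big)+O(\mu).$$
So $\|Y(\zeta,z)\|\le1+C\mu$, by (2.1). For general $n$, multiply this bound over blocks of $\lfloor\mu^{-1/2}\rfloor$ lines.

*Step 2: the Pauli principle.* Cover $[-R,R]$ by at most $3R/\mu$ intervals of length $\mu$, and put $\nu=\mu n/(12R)$. It suffices to fix one such interval $I$, with center $x_0$, and to estimate the norm over the set $\mathcal X$ of configurations with at least $2\nu$ rapidities in $I$.

In this step, assume $\operatorname{Im}\zeta_a=4\mu$, $|\operatorname{Re}\zeta_a-x_0|\le2\mu$ and $l\le\nu$. The pointwise norm of the vector to be estimated is symmetric in $\theta$. At the cost of a factor $n^l$, we may therefore take the last $l$ rapidities in $I$. The remaining ones, called $\theta'$, include at least $\nu$ points of $I$. Up to $l^2$ factors of norm at most $e^{C\mu}$, we must estimate
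$$F(z)=T(\zeta_1|\theta')\cdots T(\zeta_l|\theta')\,w\otimes\Phi(\theta',z),\qquad z\in I^l.$$

By Lemma 2.1, $F$ is holomorphic for $|z_a-x_0|\le4\mu$. Sort the $z_a$ by increasing imaginary part, and split them as $(z^-,z^+)$ according to its sign. Then
$$\Phi(\theta',z^-,z^+)=\prod_aT(z_a^-|\theta')\;\Phi(z^-,\theta',z^+).$$
Use (2.2) to place each $T(z_a^-)$ next to its own $T(\zeta_a)$, and apply (3.2). The reorderings cost $e^{C\mu l^2}$, so
$$|F(z)|\le C^l\exp(C\mu l^2+C\mu^{3/2}nl)\,\|w\|\,|\Phi(z^-,\theta',z^+)|.$$

Since $S(0)=-1$, $\Phi$ vanishes whenever two rapidities coincide. Hence, for almost every $\theta'$, $F$ is divisible by $\prod_a\prod_{\theta'_b\in I}(z_a-\theta'_b)$. Apply Cauchy's formula to the quotient, averaged over the radii $3\mu\le|z_a-x_0|\le4\mu$. This gains a factor $2^{-\nu l}$ on $I^l$. After integration over $I^l$ and $\theta'$ we obtain, for small $\mu$,
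$$\|1_{\mathcal X}T(\zeta_1)\cdots T(\zeta_l)\,w\otimes\Phi\|\le(Cn)^l\,2^{-\nu l/2}\|w\|\sup_\lambda\|\Phi_\lambda\|.\tag{3.3}$$

*Step 3: general $\zeta_a$.* Some interval $[x_*,x_*+\mu]$ contains $l_1\ge\mu l/(3L)$ of the real parts. By (2.2) and unitarity, let these lines act first, and bound each of the others by $D$.

Replace the arguments of the selected lines by $\operatorname{Re}\zeta_a-x_*+z$. The logarithm of the resulting norm over $\mathcal X$ is subharmonic in $0<\operatorname{Im}z<\pi$. It is bounded everywhere by (2.1), and by (3.3) on the slit $I+4i\mu$. The harmonic measure of this slit at $x_*+i\operatorname{Im}\zeta_1$ is at least $e^{-|x|}/C_L$. The two-constants theorem completes the proof. ∎

### 3.4 States of Negative Length

Until Theorem 3.9 we assume $S\in\mathcal S_*$ and $\beta>0$.

We first add a few fast particles to the states counted by $\beta$. Afterwards, shifting two macroscopic groups of variables apart strongly decreases the norm. Put $d_j=\min(j,N-j)/N$.

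**Proposition 3.6.** *There is $c_0>0$ with the following property. For all small $\eta,\delta>0$ there are $c>0$ and arbitrarily large $E$, together with $N\in[c_0E,E]$, $Q\in[cE^2,E^2]$ and a subspace $V\subset\mathcal E_N$, such that $\dim V\ge e^{(\beta-\delta)E}$ and*
$$\|\Psi_\lambda\|\le\exp\Big(Q\Big[\delta-\sum_{j=1}^{N-1}(\lambda_j-\lambda_{j+1})d_j\Big]\Big)\|\chi_E\Psi\|\tag{3.4}$$
*for all $\Psi\in V$ and all $\lambda\in\Lambda_N$ with $|\lambda|_\infty\le\vartheta':=(\pi-\eta)/2$.*

*Proof.* It suffices to prove this with $C\delta$ in place of $\delta$ and $(1+3\delta)E$ in place of $E$.

For every $\epsilon\in(0,1]$, Definition 2.2 supplies arbitrarily large $E$ and $V_0\subset\mathcal E_n$ with
$$\dim V_0\ge e^{(\beta-\delta)E},\qquad|||\Phi|||\le e^{\epsilon E^2}\|\chi_E\Phi\|\quad(\Phi\in V_0).$$
By (2.5), $n\ge c_1E$, with $c_1>0$ depending only on $S$.

The constants are chosen in the following order:

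- $L$ large in terms of $\eta$ and $\delta$, and $a=c_L\delta c_1/(4\pi)$;
- $B$ large in terms of $a$, then an integer $r$ large in terms of $B/\delta$;
- $\varkappa>0$ with $\varkappa Be^{3r}\le\delta$ and $\varkappa\le c_L\delta c_1/2$;
- $\epsilon$ small in terms of all of these.

Put $k=\lfloor\varkappa E\rfloor$ and $N=n+k$.

*Step 1: an almost empty window.* For $\Theta\in\{3,6,\dots,3r\}$, let $N_I$ count the particles in $I=[\Theta-1,\Theta+2)$. Define $\tilde H\ge H$ by replacing the one-particle energy on $I$ by $Be^\Theta$.

Each configuration with $H\le E$ satisfies $e^\Theta N_I\le6E/r$ for some $\Theta$, and then $\tilde H\le(1+\delta)E$. By Lemma A.1 we may fix $\Theta$ and shrink $V_0$, dividing its dimension by at most $2r$, so that
$$\|1_{\tilde H\le(1+\delta)E}\Phi\|\ge(2r)^{-1/2}e^{-\epsilon E^2}|||\Phi|||.\tag{3.5}$$

*Step 2: adding particles.* Let $X=ae^{-\Theta}E$, fix a unit vector $v\in\mathcal K$, and consider
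$$f(\theta)=(2\delta X/\pi)^{1/4}e^{-\delta X(\theta-u)^2-ix\theta}\,v,\qquad x\in[X,2X],\quad u\in[\Theta,\Theta+1].$$
For $\Phi'\in\mathscr H_q$, (2.3) gives
$$\|z^\dagger(f)\Phi'\|^2=\|\Phi'\|^2+q\langle f\otimes\Phi',D_{q+1}(\tau_1)f\otimes\Phi'\rangle.$$
Insert the Fourier representation of the Schwartz function $e^{-(\theta_0-u)^2-(\theta_1-u)^2}S(\theta_1-\theta_0)$. The last term is then bounded in modulus by the positive form
$$Y_f(\Phi')=q\int dx'\,\rho(x')\Big\|\int e^{(\theta-u)^2}|f(\theta)|\,e^{i(x+x')\theta}\,\Phi'(\theta,\cdot)\,d\theta\Big\|^2,$$
where $0\le\rho\in L^1$ depends only on $S$. By Plancherel's theorem, the mean of $Y_f$ over $x$ and $u$ is at most $C(N_I+1)/X$.

Let $y_0=4\epsilon E/\delta$ and $\Gamma=e^{-y_0\tilde H}$. We choose $f_1,\dots,f_k$ inductively, at most halving $\dim V_0$ each time, so that $\Phi^i=z^\dagger(f_i)\cdots z^\dagger(f_1)\Phi$ satisfies
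$$\|\Gamma\Phi^i\|\ge2^{-i}\exp(-i\,y_0Be^\Theta)\|\Gamma\Phi\|.$$
Assume this for some $i\le k$. By (3.5),
$$\|\Gamma\Phi^i\|\ge e^{-2\epsilon E^2-y_0(1+2\delta)E}|||\Phi|||.$$
The part of $\Gamma\Phi^i$ with $\tilde H>(1+3\delta)E$ has norm at most $N^ke^{-y_0(1+3\delta)E}|||\Phi|||$. This is smaller by a factor $e^{-\epsilon E^2}$. Hence the expectation of $N_I$ in $\Gamma\Phi^i$ is at most $2X/(aB)$, and the mean of $Y_f$ is at most $1/4$ on these vectors.

Taking traces, we find $f_{i+1}$ such that $Y_{f_{i+1}}\le1/2$ on a subspace of at least half the dimension. Moreover $\Gamma z^\dagger(f)=z^\dagger(\Gamma f)\Gamma$, and $\Gamma f$ differs from $\exp(-y_0Be^\Theta)f$ by at most $e^{-\delta X/2}$. For small $\epsilon$ this completes the induction. In particular,
$$\|\chi_{(1+3\delta)E}\Phi^k\|\ge e^{-C\epsilon E^2/\delta}|||\Phi|||.\tag{3.6}$$

*Step 3: the vertex estimate.* Let $x_i$ be the parameter of $f_i$. Put $Q=\sum x_i\in[kX,2kX]$, $y=\delta Q/E$ and
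$$\Psi=\exp\Big(-yH+\frac{iQ}N\sum_j\theta_j\Big)\Phi^k.$$
By (3.6), $\|\chi_{(1+3\delta)E}\Psi\|\ge e^{-3\delta Q}|||\Phi|||$. Let $V$ be the space of these $\Psi$. By convexity, it remains to prove
$$\|\Psi_\lambda\|\le e^{C\delta Q-2\vartheta'Qd_j}|||\Phi|||\tag{3.7}$$
when $\lambda$ has $j$ entries $\vartheta'$ followed by $N-j$ entries $-\vartheta'$.

Apply (2.3) to $P_k(f_k\otimes\dots\otimes f_1)\otimes\Phi$. Factors $e^{O(E\log E)}$ may be ignored, since $Q\ge cE^2$. We have
$$|f(\theta-i\lambda)|=e^{\delta X\lambda^2-x\lambda}|f(\theta)|.$$
Consider a term in which $l$ added particles are shifted by $-\vartheta'$. The added particles and the phase in $\Psi$ together contribute at most
$$\exp\big(3\delta Q+2\vartheta'\min(Q,2Xl)-2\vartheta'Q(1-j/N)\big).$$
For $j\le\delta N$, this proves (3.7), by (2.1) and (2.4).

For $j>\delta N$, we must cancel the middle term of the exponent. The $l$ lines cross $n'=j-k+l\ge\delta c_1E/2$ lines of $\Phi$, at imaginary rapidity difference $\pi-\eta$.

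Where these $n'$ lines have energy above $Ln'$, the continued factor $e^{-yH}$ is at most $e^{-yLn'\sin(\eta/2)}\le e^{-\pi Q}$.

Elsewhere, each of the $l$ lines supplies a factor $e^{-2\pi X}$. If its real rapidity is farther than $L$ from $\Theta$, this factor comes from its Gaussian. The other lines may be taken to cross first, by (2.2). Lemma 3.5 applies to them and gives $\exp(-c_Le^{-\Theta}n')\le e^{-2\pi X}$ for each. The additional shifts in that lemma are at most $1/L\le\eta/4$, so (2.4) controls them. This proves (3.7). ∎

Because of the term $\delta Q$, estimate (3.4) gives no gain for small groups of variables. We remove this defect by discarding a few variables at both ends.

Put $\vartheta=\frac\pi2-\eta$. For an $\mathcal L$-valued wave function $\xi$, write $\xi^{[k]}=e^{\vartheta K_{\le k}}\xi$. We may regard $\xi^{[k]}$ as a Hilbert–Schmidt operator between its first $k$ variables and all the others, including $\mathcal L$. Its operator norm is denoted by $\|\xi^{[k]}\|_{\rm op}$.

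**Proposition 3.7.** *Let $s,\gamma>0$, and let $\eta>0$ be small. There are $w>0$ and arbitrarily large $E$, with $n\in[c_0E/2,E]$ and an $\mathcal L$-valued $\xi\in\mathcal E_n$, such that $\|e^{-sH/2}\xi\|=1$ and both $\xi$ and $J\xi$ satisfy:*

- (a) $\|e^{-sH_{>k}/2}\xi^{[k]}\|\le e^{-wEk}$ *for* $0\le k\le n/2$;
- (b) $\|\xi^{[k]}\|\le e^{(s+\gamma)E/2-wE\min(k,n-k)}$ *for* $0\le k\le n$;
- (c) $\|\xi^{[k]}\|_{\rm op}\le e^{(s-\beta+\gamma)E/2}$ *for* $n-\sqrt E\le k\le n$.

*Proof.* Apply Proposition 3.6 with $\delta=\sigma^2$, where $\sigma$ is small in terms of $s,\gamma,\eta$. Put
$$y=\sigma Q/E,\qquad p=10\sigma Q/N,\qquad E'=(1+100\sigma)E.$$
For $\Psi\in V$, let $\Psi^{j,j'}$ be $e^{-yH}\Psi$ with the first $j$ variables shifted by $\lambda=\vartheta$ and the last $j'$ by $\lambda=-\vartheta$. In the rest of this proof, $H$, $K$ and the invariant mass $M\le H$ refer to the unshifted middle variables.

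*Step 1: selecting the ends.* Apply Lemma A.1 to the seminorms
$$e^{p(j+j')}\|e^{-sM/2}\Psi^{j,j'}\|,\qquad j,j'\le N/3.$$
We obtain a pair $(j,j')$ and a subspace $V'$ with $\dim V'\ge\dim V/(2E^2)$. On $V'$, every seminorm is at most $2E$ times the selected one.

The seminorm for $(0,0)$ is at least $e^{-\sigma Q-sE/2}\|\chi_E\Psi\|$. Comparison with (3.4) gives $j+j'\le2\sigma N$ and
$$|\Psi|_*:=\|e^{-sM/2}\Psi^{j,j'}\|\ge e^{-(\sigma+21\sigma^2)Q}\|\chi_E\Psi\|.\tag{3.8}$$
Put $n=N-j-j'$. From (3.4), (3.8) and the factor $e^{-yH}$ we get, for all $i,i'$,
$$\|1_{H>E'}\Psi^{i,i'}\|\le e^{-78\sigma^2Q}|\Psi|_*,\qquad\|e^{\pm K}\Psi^{j,j'}\|\le e^{2\sigma Q}|\Psi|_*.\tag{3.9}$$
For $k\le n/2$ we also have
$$\|e^{-sM/2}\Psi^{j+k,j'}\|\le2Ee^{-pk}|\Psi|_*,\qquad\|\Psi^{j+k,j'}\|\le3Ee^{sE'/2-pk}|\Psi|_*.\tag{3.10}$$
If $k\le5\sigma N$, this follows from the selection and (3.9). For larger $k$, (3.4) and (3.8) give the stronger bound $e^{Q(2\sigma-k/N)}|\Psi|_*$. The same estimates hold for $\Psi^{j,j'+k}$.

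*Step 2: the ends carry little entropy.* Let $i,i'\le3\sigma N$. The continued factor $e^{-yH}$ damps the shifted variables at the rate $y\sin\eta$. Hence, up to an error $2e^{-\sigma Q}|\Psi|_*$, each shifted group in $\Psi^{i,i'}$ has energy at most $4E/\sin\eta$. By Lemma 2.1,
$$\|e^{\eta|\mathbf K|/2}\Psi^{i,i'}\|\le e^{CE^2}|\Psi|_*.$$
Lemma A.2 therefore gives projections $\Pi,\Pi'$ on the two shifted groups with
$$\|(1-\Pi\otimes1\otimes\Pi')\Psi^{i,i'}\|\le Ce^{-\sigma Q}|\Psi|_*.\tag{3.11}$$
The rank of $\Pi$ is at most $(C_\eta E/i)^{3i}\le e^{\gamma E/4}$, and likewise for $\Pi'$.

Take a basis $\Psi_1,\dots,\Psi_d$ of $V'$ that is orthonormal for $|\cdot|_*$, and set
$$\xi_0=d^{-1/2}\sum_\nu\Psi_\nu^{j,j'}\otimes\delta_\nu.$$
We include the shifted variables and the label $\nu$ in $\mathcal L$. Lemma 2.1, with $\mu=\eta$, shows that $\xi_0\in\mathcal E_n$. By construction, $\|e^{-sM/2}\xi_0\|=1$.

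For $n-k\le\sqrt E$, expand in bases of the ranges of $\Pi$ and $\Pi'$. Then (3.10) and (3.11) give
$$\|e^{-\vartheta K_{>k}}\xi_0\|_{\rm op}\le3E\,d^{-1/2}e^{\gamma E/4+sE'/2-p(n-k)}+Ce^{-\sigma Q}.\tag{3.12}$$

*Step 3: centering.* Write $H=M\cosh Y$. By (3.9), $|Y|\le\log2E'$ up to a negligible error. Divide this range into intervals of length $1/E$, and choose one that carries the largest part of $e^{-sM/2}\xi_0$. After boosting it to the origin, we have $\|e^{-sH/2}\xi_0\|\ge1/E$.

By the second bound in (3.9), $\xi_0$ differs from $\pi^{-1/2}\int_{|a|\le4\sigma Q}e^{-(K-a)^2}\xi_0\,da$ by $O(e^{-\sigma Q})$. So, for some $|a|\le4\sigma Q$, the vector
$$\xi_1=e^{-K^2}e^{-ia\sum\theta_i/n}\xi_0$$
satisfies $\|e^{-sH/2}\xi_1\|\ge E^{-4}$. Normalize it to obtain $\xi$.

Shifting $k$ variables changes the modulus of the phase by at most $e^{\vartheta|a|k/n}\le e^{0.7pk}$. The norms in (3.10) and (3.12) are boost invariant. The operators $e^{-K^2}$ and $e^{\pm\vartheta K-K^2}$ are integrals of boosts against fixed integrable functions.

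Now (a) follows from (3.10) and $M\le H$. So does (b) for $k\le n/2$. For $k>n/2$, write $e^{\vartheta K_{\le k}}=e^{\vartheta K}e^{-\vartheta K_{>k}}$ to obtain (b) and (c). Exchanging left and right gives the statements for $J\xi$. ∎

### 3.5 The Minimal Length

**Proposition 3.8.** *If $0<s<\beta/2$, then $\mathcal F(-s/2,s/2)=\mathbb C1$.*

*Proof.* Put $\gamma=(\beta/2-s)/4$, and take $\eta$ small with $\eta(s+3\gamma+3)\le\gamma$. Let $\xi$ be as in Proposition 3.7, and let $\hat\xi_\nu$ be the components of $\hat\xi=e^{-sH/2}\xi$ in a basis of $\mathcal L$. Define
$$b_\nu=b(\Delta^{1/4}\hat\xi_\nu)=U(-s/2)\,b(\Delta^{1/4}\xi_\nu)\,U(s/2),\qquad X_\xi=\sum_\nu b_\nu\,Jb_\nu J.$$
The sum converges on $\mathcal D$, and $X_\xi^*\supset JX_{J\xi}J$. Lemma 3.1 gives, for $Z\in\mathcal F(-s/2,s/2)$ and $\Psi\in\mathcal D$,
$$\langle Z^*\Psi,X_\xi\Omega\rangle=\langle JZJ\Omega,X_{J\xi}J\Psi\rangle.\tag{3.13}$$

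Call $P_q(g_1\otimes\dots\otimes g_q)$ a *test vector* if each $g_a$ has the form $e^{-(\theta-t)^2}v$. Together with $\Omega$, these vectors form a total, $J$-invariant set. We prove that, for test vectors $\Psi,\Psi'$ and $E\to\infty$,
$$\langle Z\Psi',X_\xi\Psi\rangle\longrightarrow\langle Z\Psi',\Omega\rangle\langle\Omega,\Psi\rangle.\tag{3.14}$$
The same holds for $J\xi$. Then (3.13) gives $Z\Omega=\langle\Omega,Z\Omega\rangle\Omega$, so $Z$ is scalar. In the remainder of this proof, constants may depend on $Z,\Psi,\Psi'$.

*Step 1: expansion.* Let $\Psi\in\mathscr H_q$. Expand $X_\xi\Psi$ by (3.1) and (2.3). A term has $j$ contractions between $b_\nu$ and $Jb_\nu J$. It also has $l$ contractions of $\Psi$ with $b_\nu$, and $l'$ with $Jb_\nu J$. The free variables form three groups, of sizes
$$k=n-j-l,\qquad q'=q-l-l',\qquad k'=n-j-l'.$$
Shift all contracted variables to the middle of their strips, and put
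$$x=e^{-sH_{>k}/2}\xi^{[k]},\qquad x'=J\,e^{-sH_{>k'}/2}\xi^{[k']}.$$
Let $u_0$ be the contraction of $x$ and $x'$, over $\mathcal L$ and the contracted variables, with
$$T(\theta_1+\tfrac{i\pi}2)\cdots T(\theta_{q'}+\tfrac{i\pi}2)\,\Psi_\lambda.\tag{3.15}$$
Here the $\theta_a$ are the free variables of $\Psi$, and they cross the $j$ contracted lines. The shift $\lambda$ has $l$ entries $\frac\pi2$, $q'$ entries $0$ and $l'$ entries $-\frac\pi2$.

The term equals $c\,P_{k+q'+k'}u(\eta)$, where
$$u(z)=\big(U(-\tfrac s2)e^{zK}\otimes1\otimes U(\tfrac s2)e^{-zK}\big)u_0,\qquad c\le Cn^{2q}\Big[\tbinom nk\tbinom n{k'}\tbinom{k+k'}k\Big]^{1/2}.$$
For $j=n$ one has $c=1$.

By (2.1) and Cauchy's estimates, (3.15) defines an operator-valued Schwartz function of $\theta_1,\dots,\theta_{q'}$, uniformly in $n$. Expand it in Hermite functions. This shows that $u_0$ has projective norm at most $C\|x\|\|x'\|$ with respect to the three groups, and that
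$$\|u_0\|\le C\|x\|_{\rm op}\|x'\|.\tag{3.16}$$

Lemma 3.2 applies to $U(s/2)Z\Psi'$ and allows a shift by $\pi$ in the first group. Its image under $J$ allows the opposite shift in the third group. Interpolate between these two bounds and the trivial one. It follows that $F(z)=c\langle Z\Psi',u(z)\rangle$ extends holomorphically to $0\le\operatorname{Re}z\le\pi/2$, with
$$|F(z)|\le Cc\,2^{k+k'}\|x\|\|x'\|.\tag{3.17}$$

*Step 2: terms with $k=k'=0$.* Here $l=l'$. If $l\ge1$, shift the $l$ variables joining $b_\nu$ to $\Psi$ back by $\vartheta$. Property (a) for $J\xi$ bounds the term by $Cn^{2q}e^{-wE}$.

If $l=0$ and $q\ge1$, the term is bounded pointwise by $D^q|\Psi(\theta)|$. It tends to zero pointwise, by Lemma 3.5 for a single line crossing $J\hat\xi$. Indeed, the shifted norms in that lemma are at most $1$, by (a) and convexity. Also $\|(1-\chi_{Ln})\hat\xi\|\to0$ for large fixed $L$, by (b). Dominated convergence disposes of this term.

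If $q=0$, the term is $\|\hat\xi\|^2\Omega=\Omega$.

*Step 3: terms with $k+k'\ge1$ and $j\ge\sqrt E/2$.* By (a) and (b),
$$\|x\|\|x'\|\le e^{-(k+k')E^{1/3}}.$$
The other factors in (3.17) are at most $E^{C(k+k')}$. The sum of these terms tends to zero.

*Step 4: terms with $j<\sqrt E/2$.* Now $k,k'\ge n-\sqrt E$. On $\operatorname{Re}z=\pi/2$, (3.17) and (b) give $|F(z)|\le e^{(s+\gamma+3)E}$.

Let $\operatorname{Re}z=0$. Move the middle group of $u(z)$ unitarily to the right end, obtaining $u'$. By (2.3),
$$\tbinom{k+k'}k\|P_{k+q'+k'}u(z)\|^2\le\sum_r\tbinom kr\tbinom{k'}r\,|\langle u',D_{k+k'}(\pi_r)u'\rangle|.$$
If $r<\sqrt E$ or $r>n-2\sqrt E$, the summand is at most $E^{C\sqrt E}\|u_0\|^2$.

For the other $r$, shift the two exchanged groups by $\pm i\vartheta$, so that they cross at imaginary difference $2\vartheta$. The translation phases then have modulus at most $1$, and the crossings have norm at most $D^{r+2q}$. In both entries of the scalar product, $\xi^{[k]}$ and $\xi^{[k']}$ become $\xi^{[k-r]}$ and $\xi^{[k'-r]}$. By (b), these summands are at most $e^{O(E)-wE^{3/2}}$.

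By (3.16), (b) and (c),
$$\|u_0\|\le Ce^{(s-\beta/2+\gamma)E}=Ce^{-3\gamma E}.$$
Thus $|F(z)|\le e^{-2\gamma E}$ on $\operatorname{Re}z=0$. The three lines theorem and the choice of $\eta$ give $|F(\eta)|\le e^{-\gamma E}$. This proves (3.14). ∎

**Theorem 3.9.** *Let $S$ be a regular S-matrix. Then $\beta=\beta(S)$ is finite, and the following hold.*

1. *The map $\Xi(s)$ is nuclear for $s>\beta$.*
2. *For $s>\beta/2$, the inclusion $\mathcal M_s\subset\mathcal M$ is split, and $\Omega$ is cyclic for the algebra of every double cone of diameter $s$.*
3. *If $S\in\mathcal S_*$ and $0<s<\beta/2$, the algebra of every double cone of diameter $s$ is $\mathbb C1$. In particular, the split property and modular nuclearity fail at distance $s$.*

*Consequently, for $S\in\mathcal S_*$ the following are equivalent: $\beta=0$; modular nuclearity holds at every distance; $\Omega$ is cyclic for every double cone algebra; every double cone algebra is nontrivial.*

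*Proof.* Combine (2.5), Propositions 3.4 and 3.8, and covariance. For the last sentence of 3, recall from [BL] that nuclearity of $\Xi(s)$ implies the split property at distance $s$, which makes $\mathcal F(0,s)$ nontrivial. ∎

## 4 Examples

The following criterion shows that the minimal length is often positive. Its proof uses the phase shift intertwiner of [Le] and the state counting of Yang and Yang [YY].

Suppose that $S(\theta)\,v\otimes v=\sigma(\theta)\,v\otimes v$ for a unit vector $v$ of definite mass. Crossing symmetry gives $|\sigma|\le1$ on the strip. Hence $\varphi=-i\sigma'/\sigma$ is even and nonnegative on $\mathbb R$.

**Proposition 4.1.** *If $\sigma(0)=-1$ and $\int\varphi>2\pi$, or if $\sigma(0)=1$ and $\varphi\not\equiv0$, then $\beta(S)>0$.*

*Proof.* We work in the sector $v^{\otimes n}$. The phase
$$\mathcal J(\theta)=\prod_{a<b}\exp\Big(\frac i2\int_0^{\theta_b-\theta_a}\varphi\Big)$$
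satisfies $P_n\mathcal J=\mathcal JP_n^\pm$, where $P_n^\pm$ is (anti)symmetrization according to $\sigma(0)=\pm1$.

Let $\rho$ be the probability density proportional to $\cos(\pi t/2R)$ on $[-R,R]$. Then $\varphi*\rho>0$, and
$$\varphi*\rho\ge b_1\rho,\qquad b_1=\int_{-R}^R\varphi(t)\cos(\pi t/2R)\,dt.$$
Choose $b^2>2\pi$. If $\sigma(0)=-1$, choose $R$ and $b$ so that also $b^2<b_1$. By [SW], the functions
$$g_{t,y}(\theta)=n^{1/4}e^{-n(\theta-t)^2+iy\theta},\qquad(t,y)\in\tfrac b{\sqrt n}\mathbb Z\times b\sqrt n\,\mathbb Z,$$
form a Riesz sequence. By scaling, its bounds do not depend on $n$.

In the coordinates $t$ and $\tau=\frac12-y/(n\,\varphi*\rho(t))$, this lattice has asymptotic density $n\,\varphi*\rho(t)/b^2$. Fix a fine grid in $[-R,R]\times[0,1]$. Select $n$ lattice points whose numbers in the cells follow $n\rho(t)\,dt\,d\tau$ up to rounding. Repetitions are allowed if $\sigma(0)=1$. The number of selections lies between $e^{cn}$ and $C^n$, with $c>0$ independent of the grid.

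Order each selection by increasing $\tau$, and put $u=\mathcal J\bigotimes_jg_{t_j,y_j}$. Given a small $\mu>0$, a fine enough grid ensures, for large $n$, that
$$\sum_j|y_j+\partial_j\arg\mathcal J(t)|\le\mu n^2.$$
Taylor expansion of $\log\mathcal J$ gives $\|u_\lambda\|\le C^ne^{C\mu^2n^2}$ for $|\lambda|_\infty\le\mu$. Hence $u'=1_{|\mathbf K|\le C'\mu n^2}u$ differs from $u$ by at most $e^{-\mu^2n^2}$. By (2.1), $|||P_nu'|||\le e^{C\mu n^2}$.

For a large constant $C_2$, the part of $u$ with $H>C_2n$ has norm at most $C^ne^{-n(\log n)^2/8}$. On the other hand, the Riesz property gives $\|\sum a_uP_nu\|\ge C^{-n}(n!)^{-1/2}\|a\|_2$. Both errors are negligible in comparison.

Therefore $\mathcal N_n(C_2n,C\mu n^2)\ge e^{cn}$ for every small $\mu$ and all large $n$. This gives $\beta\ge c/C_2$. ∎

Let $S_N$, $N\ge3$, be the S-matrix of the $O(N)$ $\sigma$-model, in the form given in [LS]. It is regular, and in the present braid convention $S_N(0)=-1$. Thus Theorem 3.9 applies to it in full.

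**Corollary 4.2.** *Let $f$ be a nonconstant regular scalar S-matrix. Then $s_*=\beta(fS_N)/2$ lies in $(0,\infty)$. In the model with S-matrix $fS_N$, double cones of diameter $s>s_*$ have the Reeh–Schlieder property, and those of diameter $s<s_*$ have trivial algebras.*

*Proof.* We have $fS_N\in\mathcal S_*$. For $v=(1,i,0,\dots,0)/\sqrt2$, the tensor $v\otimes v$ is symmetric and traceless. So $S_N$ acts on it by a nonconstant scalar $\sigma_N$ with $\sigma_N(0)=-1$.

If $f(0)=-1$, the second case of Proposition 4.1 applies. If $f(0)=1$, the first case applies: the phase of the nonconstant inner function $f$ increases by at least $2\pi$, and that of $\sigma_N$ increases as well. ∎

## 5 Conclusions and Outlook

For $S\in\mathcal S_*$, the minimal length in the inverse scattering construction is exactly $\beta(S)/2$. Modular nuclearity at all distances, introduced as a sufficient condition, is also necessary for strict locality in this class.

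Some questions remain open. Part 3 of Theorem 3.9 cannot hold for all regular $S$, since adding a decoupled free particle creates observables in every double cone. We expect that $\Omega$ nevertheless fails to be cyclic below $\beta/2$ for every regular $S$, but we have proved this only for $\mathcal S_*$. The endpoint $s=\beta/2$ is undecided. For $S\in\mathcal S_*$, the threshold for nuclearity itself is located only within $[\beta/2,\beta]$. Finally, we have not identified $\beta$ with the critical radius of the thermodynamic Bethe ansatz.

## Appendix A: Auxiliary Results

**Lemma A.1.** *Let $q_1,\dots,q_r$ be Hilbert seminorms on a finite-dimensional space $V$, with $q^2=\sum q_i^2$ definite. For some $i$, there is a subspace of dimension at least $\dim V/(2r)$ on which $q^2\le2r\,q_i^2$.*

*Proof.* Relative to $q^2$, some $q_i^2$ has trace at least $\dim V/r$. Its eigenvalues lie in $[0,1]$, so at least $\dim V/(2r)$ of them are at least $1/(2r)$. ∎

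**Lemma A.2.** *Let $0<\mu\le1$, $R\ge n$ and $t\ge n^2$. In the Hilbert space of vectors $\Psi\in\mathscr H_n$ with norm $\|e^{\mu|\mathbf K|}\Psi\|$, there is a closed subspace of codimension at most $(CRt/(\mu n^3))^n$ on which*
$$\|1_{\sum|\theta_j|\le R}\Psi\|\le e^{-t}\|e^{\mu|\mathbf K|}\Psi\|.$$

*Proof.* Cover the region by cubes of side $\mu/4$ with centers in $(\mu/4)\mathbb Z^n$. By $S$-symmetry, at the cost of a factor $n!$, it suffices to consider weakly increasing centers. Require $\Psi$ to vanish to order $d=\lceil C't\rceil$ at each of them.

Apply the Schwarz lemma on polydiscs of radius $\mu/2$, and then the mean value inequality. This bounds the left side by $n!\,C^n4^{-d}\|e^{\mu|\mathbf K|}\Psi\|$, which suffices.

We count the conditions degree by degree. If two adjacent coordinates of a center coincide, the lowest nonvanishing homogeneous Taylor term $p$ satisfies $p(z)=S(0)_j\,p(\tau_jz)$. It is therefore determined by the monomials whose exponents are ordered within each group of equal coordinates.

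The codimension is thus at most $D^n$ times the number of multisets of $n$ pairs $(i,k)\in\mathbb Z\times\mathbb N_0$ with $\sum|i|\le R':=5R/\mu$ and $\sum k\le d$. For $0<x\le\frac12$, this number is at most
$$x^{-n}e^{2n}\prod_{i,k}\big(1-xe^{-n|i|/R'-nk/d}\big)^{-1}\le x^{-n}\exp\big(2n+CxR'd/n^2\big).$$
Take $x=n^3/(R'd)$. ∎

## Bibliography

[AFR] C. Ahn, T. Franzini, F. Ravanini, *Hagedorn singularity in exact $U_q(su(2))$ S-matrix theories with arbitrary spins*, arXiv:2402.15794.

[Al] S. Alazzawi, *Deformations of Quantum Field Theories and the Construction of Interacting Models*, PhD thesis, arXiv:1503.00897.

[AL] S. Alazzawi, G. Lechner, *Inverse scattering and locality in integrable quantum field theories*, arXiv:1608.02359.

[BC] H. Bostelmann, D. Cadamuro, *An operator expansion for integrable quantum field theories*, arXiv:1208.4763; *Characterization of local observables in integrable quantum field theories*, arXiv:1402.6127.

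[BDL] D. Buchholz, C. D'Antoni, R. Longo, *Nuclear maps and modular structures I*, J. Funct. Anal. 88 (1990) 233.

[BL] D. Buchholz, G. Lechner, *Modular nuclearity and localization*, Ann. Henri Poincaré 5 (2004) 1065.

[CD] J. Cardy, B. Doyon, *$T\bar T$ deformations and the width of fundamental particles*, arXiv:2010.15733.

[CFLNZ] G. Camilo, T. Fleury, M. Lencsés, S. Negro, A. Zamolodchikov, *On factorizable S-matrices, generalized TTbar, and the Hagedorn transition*, arXiv:2106.11999.

[CL] R. Correa da Silva, G. Lechner, *Modular structure and inclusions of twisted Araki–Woods algebras*, arXiv:2212.02298.

[Le] G. Lechner, *Construction of quantum field theories with factorizing S-matrices*, Commun. Math. Phys. 277 (2008) 821.

[LS] G. Lechner, C. Schützenhofer, *Towards an operator-algebraic construction of integrable global gauge theories*, arXiv:1208.2366.

[LSc] G. Lechner, C. Scotford, *Deformations of half-sided modular inclusions and non-local chiral field theories*, arXiv:2111.03172.

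[LTU] R. Longo, Y. Tanimoto, Y. Ueda, *Free products in AQFT*, arXiv:1706.06070.

[MS] G. Mussardo, P. Simon, *Bosonic-type S-matrix, vacuum instability and CDD ambiguities*, Nucl. Phys. B 578 (2000) 527.

[Mü] M. Müger, *Superselection structure of massive quantum field theories in 1+1 dimensions*, Rev. Math. Phys. 10 (1998) 1147.

[Sc] B. Schroer, *Modular wedge localization and the d=1+1 formfactor program*, Ann. Phys. 275 (1999) 190.

[SW] K. Seip, R. Wallstén, *Density theorems for sampling and interpolation in the Bargmann–Fock space II*, J. reine angew. Math. 429 (1992) 107.

[SZ] F. Smirnov, A. Zamolodchikov, *On space of integrable quantum field theories*, arXiv:1608.05499.

[YY] C. N. Yang, C. P. Yang, *Thermodynamics of a one-dimensional system of bosons with repulsive delta-function interaction*, J. Math. Phys. 10 (1969) 1115.
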